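\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Var{{\rm Var}}
\def\Tr{{\rm Tr}}
\def\diag{{\rm diag}}
\def\ep{\varepsilon}

\begin{document}

\begin{abstract}
For weighted sums of $n$ independent, uniformly log-concave and log-smooth
random variables with coefficients in $\R^d$, a Berry--Esseen-type bound is
proved for the logarithm of the density, at every point and with a constant
independent of $d$ and $n$. It remains effective when $d$ is proportional to
$n$, where the normal approximation is in general wrong by an exponential
factor. As a consequence, the volumes of incoherent central sections of the
cube have a universal exponential rate.
\end{abstract}

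\title[Local Limit Theorems]{A local limit theorem \\ in proportional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{{\bf Introduction}}

\noindent
Let $p$ be the density of the weighted sum
$$
S=\xi_1a_1+\dots+\xi_na_n,\qquad \sum_{k=1}^n a_k\otimes a_k=I_d,
$$
where $\xi_k$ are independent random variables and $a_k\in\R^d$. For standardized
$\xi_k$, the local limit theorem compares $p$ with the standard normal density
$\varphi$. Bobkov and G\"otze \cite{B-G} estimated the uniform distance between
such densities, for sums of independent random vectors, by Lyapunov ratios and
maxima of densities. Their constants are exponential in $d$. Since $\varphi$ is
exponentially small, a high-dimensional theory has to control relative errors.
This was done for the saddlepoint approximation by Tang and Reid \cite{T-R} and
by Katsevich \cite{K}, whose error is of order $d^2/n$. For exponential $\xi_k$
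it was done by Barvinok and Hartigan \cite{B-H}, again with $d$ far below $n$,
while Barvinok and Rudelson \cite{B-R} covered all $d$ at the price of a
factor $C^d$.

When $d$ is proportional to $n$, an exponential loss is unavoidable for the
normal and saddlepoint approximations. Our purpose is to find the density in
this range. We assume that $\xi_k$ has density $e^{-V_k}$ and that, for some
$K\geq2$,
\begin{equation}\label{hyp}
K^{-1}\leq V_k''\leq K,\qquad |a_k|^2\leq 1-K^{-1}\qquad(k\leq n).
\end{equation}
The first condition means that $V_k'$ has all its difference quotients in
$[K^{-1},K]$.

The approximation is a multiplicative version of Lindeberg's replacement.
Take independent normal variables $\eta_k\sim N(z_k,1/\lambda_k)$. Let $q$ be
the density of $\sum_j\eta_ja_j$, and $q_k$ the density of the same sum with the
single variable $\eta_k$ replaced by an independent $\xi_k$. Call the family
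$(\eta_k)$ {\it matched at} $x$ if, for each $k$, this replacement does not change
the conditional mean and variance of the $k$-th variable given that the sum
equals $x$. Put
$$
\widehat p(x)=q(x)\prod_{k=1}^n\frac{q_k(x)}{q(x)}.
$$
Only a determinant and one-dimensional integrals enter this expression.
Denote by $m_k$ and $r_{jk}$ the conditional means and correlation coefficients of the
normal variables given $\sum_j\eta_ja_j=x$, and let
$$
L_3=\sum_{j\neq k}|r_{jk}|^3,\qquad L_4=\sum_{j\neq k}r_{jk}^4 .
$$

\begin{theorem}\label{main}
Under \eqref{hyp}, a matched family exists at every $x\in\R^d$. For every such
family,
\begin{equation}\label{m1}
\Big|\log\frac{p(x)}{\widehat p(x)}\Big|\leq CL_3
\end{equation}
and
\begin{equation}\label{m2}
\sum_{k=1}^n\big(\E[\xi_k\,|\,S=x]-m_k\big)^2\leq CL_4,
\end{equation}
where $C$ depends on $K$ only.
\end{theorem}

In dimension one, $L_3$ is at most a multiple of the squared Lyapunov ratio
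$(\sum|a_k|^3)^2$, and the order of \eqref{m1} cannot be improved (Section 6).
What matters in high dimension is that the diagonal is absent from $L_3$.
The summands need not be small; they need only be nearly orthogonal. If
$|r_{jk}|\leq C/\sqrt n$, the error in \eqref{m1} is $O(\sqrt n)$, whereas
$\log(p/\varphi)$ is in general of order $n$. For most coefficients, this accuracy
holds on the whole space.

\begin{corollary}\label{random}
Let $1\leq d\leq(1-2/K)n$, and let $a_k$ be the columns formed by the first $d$ rows
of a Haar distributed orthogonal $n\times n$ matrix. With probability at least
$1-Ce^{-cn}$,
$$
\sup_{x\in\R^d}\Big|\log\frac{p(x)}{\widehat p(x)}\Big|\leq C\sqrt n
$$
simultaneously for all $V_k$ with $K^{-1}\leq V_k''\leq K$. Here $C,c>0$ depend
on $K$ only.
\end{corollary}

At the center of a symmetric distribution the approximation is explicit, and
the conditions on $V_k''$ may be dropped in the limit. For an even log-concave
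density $\varrho$ and $0<\alpha<1$, define
$$
\psi(\alpha)=\max_{g>0}\Big[\log\int\varrho(y)\,e^{-gy^2/2}\,dy+
\frac\alpha2\log\frac g{2\pi\alpha}\Big]-\frac{1-\alpha}2\log(1-\alpha).
$$

\begin{corollary}\label{univ}
Let all $\xi_k$ have an even log-concave density $\varrho$. Along any sequence of
systems $(a_k)$ such that
$\max_{j,k}|\langle a_j,a_k\rangle-\alpha\delta_{jk}|\to0$, we have
\begin{equation}\label{u1}
\frac1n\log p(0)\to\psi(\alpha).
\end{equation}
If \eqref{hyp} holds and $|a_k|^2=d/n$ for all $k$, then
\begin{equation}\label{u2}
\big|\log p(0)-n\psi(d/n)\big|\leq C\sum_{j\neq k}|\langle a_j,a_k\rangle|^3 .
\end{equation}
\end{corollary}

For unit variance,
$\psi(\alpha)=-\frac\alpha2\log(2\pi)+\frac18(\E\xi_1^4-3)\alpha^2+O(\alpha^3)$.
Suppose that in \eqref{u2} we have $|\langle a_j,a_k\rangle|\leq C\sqrt d/n$ for
$j\ne k$, and $\E\xi_1^4\neq3$. Then the normal approximation at the origin breaks
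down at $d\asymp n^{1/2}$, while \eqref{u2} gives an asymptotic equivalence for
$d=o(n^{2/3})$ and the exponential rate for $d\asymp n$.

For the uniform density on $[-\frac12,\frac12]$, the value $p(0)$ is the volume
of a central section of the unit cube of codimension $d$. By the theorems of
Vaaler \cite{V} and Ball \cite{Ba} it lies between $1$ and $2^{d/2}$, and
\eqref{u1} determines its exponential rate. For instance, $\psi(1/2)=0.115\ldots$,
against $0.161\ldots$ predicted by the normal law. It follows that the unit cube of $\R^N$
meets its image under a normalized Hadamard matrix in a set of volume
$(0.890\ldots+o(1))^N$.

The formula for $\widehat p$ is not new. It is the adaptive TAP approximation
of Opper and Winther \cite{O-W}, or the expectation propagation of Minka
\cite{M}. A formal expansion of its error, starting with cubes of
correlations, appears in \cite{O-P-W}. Error bounds in fixed dimension were
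obtained in \cite{D-B}. The rigorous formulas of this type in proportional dimension
that we know of concern random matrices, with independent entries or rotationally
invariant; see e.g. \cite{S-T,B-M-M-K,L-F-S-W}. Universality over nearly
deterministic matrices is known for minimizers of convex problems \cite{D-S-L}.
For a fixed matrix, the log-concave mean field bound of \cite{L-M-Y} involves
{\it squares} of off-diagonal entries, whose sum is of order $n$ here. We are not
aware of an earlier bound such as \eqref{m1}.

The proof uses Eldan's stochastic localization \cite{E}, driven by the
approximate mean rather than the true one, an idea due to El Alaoui, Montanari
and Sellke \cite{A-M-S}. Two facts make this work for a fixed matrix. With a
suitable speed of localization, the approximate covariance is almost a
rescaled martingale, so that small correlations stay small. And convexity allows one to
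recover the true mean backwards from infinite time, as in the proofs of
logarithmic Sobolev inequalities surveyed in \cite{B-B-D}.

Section 2 collects facts on tilted distributions on the line, and Section 3
treats the matching equations. The process is constructed in Section 4 and
compared with the true conditional distribution in Section 5. The last two
sections contain the proofs of the theorem and of its corollaries.

Below, $C$ denotes constants depending on $K$ only, and $h$ is the differential
entropy. For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_s$ the
$\ell^s$-norm of its entries, and $\circ$ the entrywise product. Vectors
such as $\lambda=(\lambda_k)$ act as diagonal matrices.

\section{{\bf Tilted Distributions on the Line}}

\noindent
Fix a function $V$ with $K^{-1}\leq V''\leq K$. Given $m\in\R$ and $g>-1/K$, there
is exactly one $\theta$ for which the probability measure $\nu=\nu(m,g)$ with
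density proportional to
$$
\exp\{-V(y)+\theta y-gy^2/2\}
$$
has mean $m$. Let $v$ be its variance and $Y$ the corresponding standardized
variable. The following quantities are smooth functions of $(m,g)$:
$$
\kappa=\E Y^3,\quad b=\tfrac12(\E Y^4-3-\kappa^2),\quad \mu=\frac1v-g,\quad
F=\int V'd\nu,\quad s=h(\nu)-\int Vd\nu .
$$
Recall that a standardized log-concave variable has density at most $1$, and that
each of its moments is bounded by an absolute constant. We also use an inequality
of Cordero-Erausquin, Fradelizi and Maurey \cite{C-F-M}: if $Y$ has density
$e^{-U}$ with $U''\geq\sigma>0$, and $\E f'(Y)=0$, then
$\Var f(Y)\leq\frac1{2\sigma}\E f'(Y)^2$.

\begin{proposition}\label{line}
We have $F=\theta-gm$ and
\begin{equation}\label{l1}
K^{-1}\leq\mu\leq K,\qquad|\kappa|\leq Cv,\qquad
0\leq\tfrac12\log(2\pi ev)-h(\nu)\leq Cv^2,
\end{equation}
\begin{equation}\label{l2}
C^{-1}\leq1+b\leq C,\qquad\frac b{1+b}\leq v\,(\mu-K^{-1}).
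\end{equation}
\end{proposition}

\begin{proof}
Integration by parts gives $F=\theta-gm$ and ${\rm Cov}_\nu(V'(y),y)=1-gv=\mu v$,
whence the bounds on $\mu$. Let $e^{-U}$ be the density of $Y$ and write
$U'(y)=y+r(y)$. Then $r'=v(V''-\mu)$ and $\E r(Y)=0$, so $\E r(Y)^2\leq K^2v^2$.
The identity $\E\,U'(Y)(Y^2-1)=0$ says that $\kappa=-\E\,r(Y)(Y^2-1)$, which bounds
$\kappa$. The entropy bound is the Gaussian logarithmic Sobolev inequality.

Next, $2(1+b)=\E(Y^2-\kappa Y-1)^2$. This is bounded above, and it is bounded below
because $Y$ has a bounded density. Finally, $U''\geq v(g+K^{-1})$, so that
$$
1+b\leq\tfrac12\Var(Y^2)\leq\frac1{v(g+K^{-1})}.
$$
As $1-vg=v\mu$, this is the second inequality in \eqref{l2}.
\end{proof}

\begin{proposition}\label{der}
We have $ds=-F\,dm+\frac g2\,dv$ and
\begin{align*}
\partial_mv&=\kappa v^{1/2},&\partial_m\mu&=-\kappa v^{-3/2},&\partial_mF&=\mu,\\
\partial_gv&=-(1+b)v^2,&\partial_g\mu&=b,&\partial_gF&=\tfrac12\kappa v^{1/2}.
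\end{align*}
The operator ${\mathcal D}=\frac v2\partial_m^2+\frac1v\partial_g$ satisfies
\begin{equation}\label{D}
{\mathcal D}v=-v,\qquad{\mathcal D}\mu=\kappa^2/v,\qquad{\mathcal D}F=0 .
\end{equation}
If $(\phi,\sigma)$ is one of the pairs $(v,v)$, $(\mu,v^{-1})$, $(F,v^{-1/2})$, then
\begin{equation}\label{sec}
|\partial_m\partial_g\phi|\leq C\sigma v^{1/2},\qquad|\partial_g^2\phi|\leq C\sigma v^2 .
\end{equation}
\end{proposition}

\begin{proof}
Differentiating an integral against $\nu$ in $m$, or in $g$, amounts to taking the
covariance with $v^{-1/2}Y$, or with $-\frac v2(Y^2-\kappa Y)$, respectively. In
particular, $\partial_m\theta=1/v$ and $\partial_g\theta=m+\frac12\kappa v^{1/2}$.
This gives the first derivatives, as well as $\partial_m^2v=2b$, and \eqref{D}
follows by substitution. The derivatives in \eqref{sec} are the indicated powers of
$v$ times polynomials in moments of $Y$. The formula for $ds$ comes from
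$$
s=\log\int e^{-V+\theta y-gy^2/2}dy-\theta m+\frac g2\,(v+m^2).\qedhere
$$
\end{proof}

\section{{\bf The Matching Equations}}

\noindent
By translating the $\xi_k$, we assume from now on that $x=0$. The matrix
$P=(\langle a_j,a_k\rangle)$ is an orthogonal projection of rank $d$. Let $E$ be its
kernel and $V(y)=\sum V_k(y_k)$. Then
$$
p(0)=\int_Ee^{-V(y)}\,dy .
$$

For $\lambda\in(0,\infty)^n$, let $\Sigma=\Sigma(\lambda)$ be the $n\times n$
covariance matrix of the normal distribution on $E$ with density proportional to
$e^{-\langle\lambda y,y\rangle/2}$. Thus $\Sigma\lambda y=y$ for $y\in E$, and
\begin{equation}\label{Sig}
\Sigma\lambda\Sigma=\Sigma,\qquad\Tr(\lambda\Sigma)=n-d,\qquad
\frac{I-P}{\max\lambda_k}\leq\Sigma\leq\lambda^{-1}.
\end{equation}
Put $\gamma_k(\lambda)=1/\Sigma_{kk}-\lambda_k\geq0$.

We write $\nu_k,v_k,\mu_k,\dots$ for the objects of Section 2 associated with $V_k$,
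evaluated at $(m_k,g_k)$. Given $m\in\R^n$ and $Q\in[0,\infty)^n$, consider
the equations for $g$
\begin{equation}\label{eq}
\Sigma(\lambda)_{kk}=v_k\quad(k\leq n),\qquad{\rm where}\ \ \lambda=Q+\mu .
\end{equation}
They are equivalent to $g=Q+\gamma(\lambda)$. With a solution we associate the
correlation matrix $R=v^{-1/2}\Sigma v^{-1/2}$, the matrix $W=R\circ R-I$, and
\begin{equation}\label{Psi}
\Psi=\frac12\log{\det}_E(2\pi e\Sigma)+
\sum_{k=1}^n\Big[s_k-\frac12\log(2\pi ev_k)-\frac12Q_kv_k\Big].
\end{equation}

\begin{proposition}\label{match}
Matched families correspond to the pairs $(m,g)$ such that $m\in E$, $g$ solves
\eqref{eq} with $Q=0$, and $F\perp E$. Such pairs exist, and for each of them
$\log\widehat p(0)=\Psi$ and $r_{jk}=R_{jk}$.
\end{proposition}

\begin{proof}
Given that $\sum\eta_ja_j=0$, the vector $(\eta_k)$ has covariance $\Sigma(\lambda)$, and
its mean $m$ is determined by $m\in E$ and $\lambda(m-z)\perp E$. Let $\phi_k$ and $N_k$ be
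the unconditional and conditional densities of $\eta_k$. After the replacement, the
conditional density of the $k$-th variable is
\begin{equation}\label{hyb}
\frac{q(0)}{q_k(0)}\,\frac{N_k}{\phi_k}\,e^{-V_k}.
\end{equation}
This is a tilt as in Section 2, with $g_k=\gamma_k(\lambda)$ and
$\theta_k=g_km_k+\lambda_k(m_k-z_k)$. It has mean $m_k$ and variance $\Sigma_{kk}$ if and
only if $F_k=\lambda_k(m_k-z_k)$ and $\mu_k=\lambda_k$. This proves the correspondence;
in the converse direction one takes $\lambda=\mu$ and $z=m-\lambda^{-1}F$.

Integrate the logarithm of \eqref{hyb} against $\nu_k$. Since $\log N_k$ and $\log\phi_k$
are quadratic, matching gives
$$
\log\frac{q_k(0)}{q(0)}=s_k-\frac12\log(2\pi ev_k)-\int N_k\log\phi_k .
$$
Also $\log q(0)=\frac12\log\det_E(2\pi e\Sigma)+\sum_k\int N_k\log\phi_k$. Adding these
identities, we get $\log\widehat p(0)=\Psi$.

For existence, take $\lambda\in[K^{-1},K]^n$ and put $g=\gamma(\lambda)$. Since
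$\partial_mF_k\geq K^{-1}$, the function $\sum_k\int_0^{m_k}F_k(u,g_k)\,du$ has a unique
minimizer $m$ on $E$. It depends continuously on $\lambda$ and satisfies $F\perp E$. By
Brouwer's theorem, the map $\lambda\mapsto(\mu_k(m_k,g_k))_k$ of the cube $[K^{-1},K]^n$
into itself has a fixed point.
\end{proof}

The next statement expresses the stability of the equations.

\begin{proposition}\label{stab}
At every solution of \eqref{eq}, the matrix $I-Wb$ is invertible. If in addition
$\max\lambda_k\leq K^2\min\lambda_k$, then $\|R\|$, $\|W\|$ and $\|(I-Wb)^{-1}\|$ are
at most $C$.
\end{proposition}

\begin{proof}
Put $\ell=\lambda v$, $\Gamma=R\circ R$ and $\beta=b/(1+b)$. By \eqref{Sig},
$0\leq R\leq\ell^{-1}$. The Schur product theorem then gives
$0\leq\Gamma\leq\ell^{-1}\circ R=\ell^{-1}$, and so $\Gamma^{1/2}\ell\,\Gamma^{1/2}\leq I$.
By \eqref{l1}--\eqref{l2}, $\beta\leq(1-K^{-2})\ell$. Hence
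$$
M=I-\Gamma^{1/2}\beta\,\Gamma^{1/2}\geq K^{-2}I .
$$
Now $I-Wb=(I-\Gamma\beta)(1+b)$ and
$(I-\Gamma\beta)^{-1}=I+\Gamma^{1/2}M^{-1}\Gamma^{1/2}\beta$. Under the additional
assumption, \eqref{hyp} and \eqref{Sig} give $\ell_k\geq K^{-3}$, and the bounds follow.
\end{proof}

\begin{proposition}\label{branch}
Every solution of \eqref{eq} extends to a smooth solution $g(m,Q)$ on
$\R^n\times[0,\infty)^n$. Along it,
\begin{equation}\label{env}
\nabla_m\Psi=-F,\qquad\nabla_Q\Psi=-\tfrac12v,
\end{equation}
and the matrix $J=v\,(\partial g/\partial m)\,v^{1/2}$ satisfies
\begin{equation}\label{J}
J=-W\kappa+WbJ .
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial\Sigma_{kk}/\partial\lambda_j=-\Sigma_{jk}^2$. By Proposition \ref{der}, the
Jacobian of $(\Sigma_{kk}-v_k)_k$ with respect to $g$ at a solution is $v(I-Wb)v$,
which is invertible. So the projection of the set of solutions onto the
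variables $(m,Q)$ is a local diffeomorphism. It is proper, since
$g=Q+\gamma(Q+\mu)$ with $\mu\in[K^{-1},K]^n$. It is therefore a covering of a convex set,
and each sheet is the graph of a smooth function.

Differentiating \eqref{eq} in $m$ gives
$-(I+W)(-\kappa+bJ)=\kappa-(1+b)J$, which is \eqref{J}. Finally,
$d\log\det_E\Sigma=\Tr(\lambda\,d\Sigma)=\sum\lambda_k\,dv_k$, so that
$$
d\Psi=\frac12\sum_k\Big(\lambda_k+g_k-\frac1{v_k}-Q_k\Big)dv_k-\langle F,dm\rangle-
\frac12\langle v,dQ\rangle .
$$
The first sum vanishes term by term.
\end{proof}

\section{{\bf Persistence of Small Correlations}}

\noindent
Fix a matched family, with parameters $(m_0,g_0)$, and the branch $g(m,Q)$ passing
through it. With a standard Brownian motion $B$ in $\R^n$, consider the equations
\begin{equation}\label{sde}
dm=\Sigma^{1/2}dB,\qquad dQ=\lambda\,dt,\qquad m(0)=m_0,\quad Q(0)=0 .
\end{equation}
The coefficients are smooth, since $\Sigma$ has the constant range $E$. As
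$K^{-1}\leq\lambda_k-Q_k\leq K$, we have
\begin{equation}\label{size}
K^{-1}e^t\leq Q_k+K^{-1}\leq\lambda_k\leq Ke^t,\qquad K^{-2}e^{-t}\leq v_k\leq Ke^{-t}.
\end{equation}
Thus the solution exists for all $t$, and $m_t$ is a martingale in $E$, bounded in every
$L^p$. Proposition \ref{stab} applies along the whole path. Put
$$
d\zeta=v^{-1/2}dm,\qquad L_s(t)=\sum_{j\neq k}|R_{jk}|^s,\qquad
\ep=e^{-t}\|W\|_2=e^{-t}L_4(t)^{1/2}.
$$
The covariance matrix of $d\zeta$ is $R\,dt$. By \eqref{l1} and \eqref{J},
\begin{equation}\label{Jb}
\|\kappa\|\leq Ce^{-t},\qquad\|J\|\leq Ce^{-t},\qquad\|J\|_2\leq C\ep .
\end{equation}
We denote by $O(\ep)$ any vector or matrix whose Euclidean, respectively
Hilbert--Schmidt, norm is at most $C\ep$.

\begin{proposition}\label{ito}
With $D=-\kappa+bJ$,
\begin{align}
v^{-1/2}\,d\Sigma\,v^{-1/2}&=-R\,\diag(D\,d\zeta)\,R-R\,dt+O(\ep)\,dt,\label{dS}\\
v^{1/2}(dF-\mu\,dm)&=\tfrac12\kappa J\,d\zeta+O(\ep)\,dt .\label{dF}
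\end{align}
\end{proposition}

\begin{proof}
Define the vector $\tau$ by
$$
v_k\,dg_k=(J\,d\zeta)_k+(1+\tau_k)\,dt .
$$
Apply It\^o's formula to the functions $v_k,\mu_k,F_k$ of $(m_k,g_k)$. By \eqref{sec},
the terms with the derivatives $\partial_m\partial_g$ and $\partial_g^2$ are at most
$C\sigma\big(|(JR)_{kk}|+(JRJ^T)_{kk}\big)$, and by \eqref{Jb} the brackets form a
vector $O(\ep)$. The remaining terms are given by Proposition \ref{der}. With
$\ell=\lambda v$, and reading the right-hand sides as vectors, we obtain
\begin{align}
v^{-1}dv&=\big(\kappa-(1+b)J\big)d\zeta+\big(-1-(1+b)\tau+O(\ep)\big)dt,\label{dv}\\
v\,d\lambda&=D\,d\zeta+\big(\ell+\kappa^2+b\tau+O(\ep)\big)dt,\label{dl}\\
v^{1/2}(dF-\mu\,dm)&=\tfrac12\kappa J\,d\zeta+\big(\tfrac12\kappa\tau+O(\ep)\big)dt .\label{dF0}
\end{align}

On the other hand, $\Sigma$ is the inverse of the form $\lambda$ on $E$, so
$d\Sigma=-\Sigma\,d\lambda\,\Sigma+\Sigma\,d\lambda\,\Sigma\,d\lambda\,\Sigma$. That is,
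$$
v^{-1/2}\,d\Sigma\,v^{-1/2}=-R\,\diag(v\,d\lambda)\,R+R\big[(DRD^T)\circ R\big]R\,dt .
$$
Since $|R_{jk}|\leq1$, \eqref{Jb} gives
$$
(DRD^T)\circ R=\kappa(I+W)\kappa+O(\ep)=\kappa^2+O(\ep).
$$
This cancels the term $\kappa^2$ in \eqref{dl}. Using also $R\ell R=R$, we get
\begin{equation}\label{dS0}
v^{-1/2}\,d\Sigma\,v^{-1/2}=-R\,\diag(D\,d\zeta)R-\big(R+R\,\diag(b\tau)R+O(\ep)\big)dt .
\end{equation}
But $\Sigma_{kk}=v_k$ at all times. Comparing the drift of the diagonal of \eqref{dS0}
with that of \eqref{dv}, we find $(I+W)b\tau=(1+b)\tau+O(\ep)$, or
$(I-Wb)\tau=O(\ep)$. By Proposition \ref{stab}, $\tau=O(\ep)$. It remains to insert this
in \eqref{dS0} and \eqref{dF0}.
\end{proof}

Introduce the processes
$$
f_t=\int_0^t\mu\,dm,\qquad\Delta_t=F_t-F_0-f_t .
$$
By \eqref{size} and \eqref{dF}, both are bounded in every $L^p$.

\begin{proposition}\label{pers}
For all $t\geq0$,
$$
\E L_3(t)\leq CL_3(0),\qquad\E L_4(t)\leq CL_4(0),\qquad\E|\Delta_t|^2\leq CL_4(0).
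$$
\end{proposition}

\begin{proof}
Let $s=3$ or $4$. By \eqref{size}, the quantity $X_t=\sum_{j\neq k}|e^t\Sigma_{jk}|^s$ lies
between constant multiples of $L_s(t)$. The factor $e^t$ removes the term $-R\,dt$ in
\eqref{dS}. For $j\neq k$, the martingale part of the $(j,k)$ entry of \eqref{dS} has
quadratic variation at a rate not exceeding
$$
\|D\|^2\|R\|\sum_lR_{jl}^2R_{lk}^2\leq Ce^{-2t}(2W+W^2)_{jk}.
$$
The symmetric matrix $W$ has non-negative entries and row sums at most $\|R\|^2$.
Hence it is bounded on $\ell^{s/2}$, and
$$
\|2W+W^2\|_{s/2}\leq C\|W\|_{s/2}=CL_s^{2/s}.
$$
By It\^o's formula and H\"older's inequality, the drift of $X_t$ is at most
$$
C\ep\,L_{2s-2}^{1/2}+Ce^{-2t}L_s^{(s-2)/s}L_s^{2/s}\leq Ce^{-t}L_s .
$$
Here we used $L_{2s-2}\leq L_s$ and $L_4\leq L_s$. Since $e^{-t}$ is integrable,
Gronwall's lemma yields the first two bounds.

By \eqref{dF}, the martingale part of $\Delta$ has quadratic variation at a rate at most
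$Ce^t\ep^2=Ce^{-t}L_4(t)$. Its drift has norm at most $Ce^{-t/2}L_4(t)^{1/2}$. The third
bound follows from the second.
\end{proof}

\section{{\bf Comparison with the Conditional Distribution}}

\noindent
So far only the approximation has been studied. To relate it to $p$, let
$$
\Phi_t(y)=\langle f_t,y-m_t\rangle-\frac12\langle Q_t(y-m_t),y-m_t\rangle,\qquad
Z_t=\int_Ee^{-V(y)+\Phi_t(y)}\,dy .
$$
Let $\pi_t$ be the probability measure on $E$ with density $e^{-V+\Phi_t}/Z_t$. Denote
its mean by $m_t+w_t$ and its covariance matrix by $H_t$. Then $Z_0=p(0)$, and $\pi_0$ is the
conditional distribution of $(\xi_k)$ given $S=0$. Put $\omega=Q+K^{-1}$. The
Brascamp--Lieb inequality \cite{B-L} bounds the covariance of a density with
logarithmic Hessian at most $-\omega$ by that of the corresponding normal law. Thus
\begin{equation}\label{BL}
H\leq\Sigma(\omega)\leq\omega^{-1}.
\end{equation}

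\begin{proposition}\label{true}
We have
\begin{align}
d\log Z&=\langle\lambda w-f,dm\rangle-
\tfrac12\big(\langle\lambda w,w\rangle+n-d+\Tr(\mu\Sigma)\big)dt,\label{dZ}\\
dw&=(H\lambda-I)\,dm-H\lambda w\,dt,\label{dw}\\
|w_t|&\leq Ce^{-t}\big(|\Delta_t|+\sqrt n\,e^{-t/2}\big).\label{wT}
\end{align}
\end{proposition}

\begin{proof}
Since $\lambda=Q+\mu$ and $\Tr(\lambda\Sigma)=n-d$, It\^o's formula gives
$$
d\Phi(y)=\langle\lambda(y-m)-f,dm\rangle-
\tfrac12\big(\langle\lambda(y-m),y-m\rangle+n-d+\Tr(\mu\Sigma)\big)dt .
$$
On $E$, the forms $\lambda\Sigma\lambda$ and $\lambda$ coincide. So the second order term in
$d\log Z$ is $\frac12\Tr(H\lambda)\,dt$. It cancels the contribution of $H$ to
$\int\langle\lambda(y-m),y-m\rangle\,d\pi$, and \eqref{dZ} follows. In the same way,
$$
d\pi(y)=\langle\lambda(y-m-w),\,dm-w\,dt\rangle\,\pi(y),
$$
which implies \eqref{dw}.

Integration by parts on $E$ shows that $\int\nabla V\,d\pi-f+Qw$ is orthogonal to $E$.
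The vector $F_0$ is orthogonal to $E$ as well, while $w\in E$ and $f=F-F_0-\Delta$. Hence
\begin{multline*}
\langle Qw,w\rangle+\langle\nabla V(m+w)-\nabla V(m),w\rangle\\
=\Big\langle-\Delta+\big[F-\nabla V(m)\big]+
\Big[\nabla V(m+w)-\int\nabla V\,d\pi\Big],\,w\Big\rangle .
\end{multline*}
The left-hand side is at least $\langle\omega w,w\rangle\geq K^{-1}e^t|w|^2$. The two square
brackets have norms at most $K(\Tr\,\Sigma)^{1/2}$ and $K(\Tr\,H)^{1/2}$. Both are at most
$C\sqrt n\,e^{-t/2}$, which proves \eqref{wT}.
\end{proof}

In particular, $w_t$ has moments of all orders, and the stochastic integrals below are
martingales. The estimate \eqref{wT} is useful only for very large $t$. The next step
carries it back to $t=0$.

\begin{proposition}\label{back}
For all $t\geq0$, we have $\E\langle\lambda_tw_t,w_t\rangle\leq Ce^{-t}L_4(0)$.
\end{proposition}

\begin{proof}
Let $I(t)=\E\langle\omega w,w\rangle$. We use \eqref{dw} and $d\omega=\lambda\,dt$, and drop
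the non-negative quadratic variation term. This gives
$$
I'(t)\geq\E\langle\lambda w,w\rangle-2\,\E\langle\omega w,H\lambda w\rangle .
$$
By \eqref{BL}, $\|\omega^{1/2}H\omega^{1/2}\|\leq1$. By \eqref{size},
$1\leq\lambda_k/\omega_k\leq1+K^2e^{-t}$. Therefore
$$
I'(t)\geq-(1+2K^2e^{-t})\,I(t),
$$
and $I(t)\leq Ce^{T-t}I(T)$ for all $T\geq t$. According to \eqref{wT} and
Proposition \ref{pers},
$$
e^TI(T)\leq Ce^{2T}\,\E|w_T|^2\leq C\big(L_4(0)+ne^{-T}\big).
$$
Now let $T\to\infty$.
\end{proof}

\section{{\bf Proof of Theorem \ref{main}}}

\noindent
Existence was established in Proposition \ref{match}, and \eqref{m2} is the case $t=0$ of
Proposition \ref{back}. To prove \eqref{m1}, consider
$$
U_t=\log Z_t-\Psi(m_t,Q_t),\qquad U_0=\log\frac{p(0)}{\widehat p(0)} .
$$
By \eqref{env} and \eqref{dF},
$$
d\Psi=-\langle F,dm\rangle-\frac12\Big(n-d+\Tr(\mu\Sigma)+\frac12\Tr(\kappa JR)\Big)dt .
$$
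Subtracting this from \eqref{dZ}, we arrive at
\begin{equation}\label{id}
U_0=\E U_T+\E\int_0^T\Big[\frac12\langle\lambda w,w\rangle-\frac14\Tr(\kappa JR)\Big]dt .
\end{equation}

Let us check that $\E U_T\to0$, with $n$ and the $V_k$ fixed. As $T\to\infty$, we have
$v_k\to0$ and $Q_k/\lambda_k\to1$ uniformly. Thus $\Tr(Q\Sigma)\to n-d$. By \eqref{l1} and
the bound $|\int V_kd\nu_k-V_k(m_k)|\leq Kv_k/2$,
$$
\Psi=-V(m)+\tfrac12\log{\det}_E(2\pi\Sigma)+o(1).
$$
Also $0\leq V(y)-V(m)-\langle\nabla V(m),y-m\rangle\leq K|y-m|^2/2$. Comparison with
Gaussian integrals gives
$$
\log Z_T=-V(m)+\tfrac12\log{\det}_E(2\pi\Sigma)+o(1)+O\big(e^{-T}|f-\nabla V(m)|^2\big).
$$
The terms $o(1)$ are uniform, and $f$ and $m$ are bounded in $L^2$. So indeed $\E U_T\to0$.

By \eqref{J},
$$
\Tr(\kappa JR)=-\sum_{j\neq k}\kappa_j\kappa_kR_{jk}^3+\Tr(\kappa WbJR).
$$
In view of \eqref{Jb}, this is at most
$Ce^{-2t}(L_3(t)+L_4(t))\leq Ce^{-2t}L_3(t)$ in absolute value. Applying Propositions
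\ref{pers} and \ref{back} in \eqref{id}, we conclude that
$$
|U_0|\leq C\big(L_4(0)+L_3(0)\big)\leq CL_3(0).
$$
This proves Theorem \ref{main}. \qed

\vskip3mm
{\bf Remark.} The order of \eqref{m1} is attained. Take $d=1$, $a_k=n^{-1/2}$, $x=0$ and
identically distributed standardized $\xi_k$, with cumulants $\kappa_3\neq0$ and $\kappa_4$.
The matching equations are solved by $m=0$ and a common $g$ with $gv=1/n$, and then
$L_3=n/(n-1)^2$. Formula \eqref{Psi} with Proposition \ref{der}, and the Edgeworth
expansion \cite{P}, give respectively
$$
\log\frac{\widehat p(0)}{\varphi(0)}=\frac{\kappa_4-\kappa_3^2}{8n}+o\Big(\frac1n\Big),\qquad
\log\frac{p(0)}{\varphi(0)}=\frac{3\kappa_4-5\kappa_3^2}{24n}+o\Big(\frac1n\Big).
$$
The difference is asymptotic to $-\kappa_3^2L_3/12$. Both sides of \eqref{m1} add up over
orthogonal copies of this example, which gives sharpness in every dimension.

\section{{\bf Proof of Corollaries \ref{random} and \ref{univ}}}

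\noindent
{\bf Proof of Corollary \ref{random}.}
We may assume that $n\geq3$ and that the random matrix lies in $SO(n)$. By the
concentration inequality on this group \cite{G-M}, a function with Lipschitz constant $A$
in the Hilbert--Schmidt metric deviates from its mean by more than $u$ with probability
at most $2e^{-cnu^2/A^2}$. Applied to $|a_k|^2$, this shows that the second condition in
\eqref{hyp} holds with probability at least $1-Ce^{-cn}$.

For any $x$ and any admissible $V_k$, a matched family has $\lambda\in[K^{-1},K]^n$, and
$\Sigma_{kk}\geq K^{-2}$. So it is enough to show that
$$
X(\lambda)=\Big(\sum_{j\neq k}|\Sigma(\lambda)_{jk}|^3\Big)^{1/3}\leq Cn^{1/6}
$$
on this whole cube. Write $\Sigma=T(T^T\lambda T)^{-1}T^T$, where the columns of $T$ are the
last $n-d$ rows of the random matrix. We see that $\Sigma$, and hence $X$, is
$C$-Lipschitz in this matrix and in $\lambda$.

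Fix $\lambda$ and $j\neq k$. Changing the signs of the $j$-th coordinate and of one coordinate
other than $j$ and $k$ shows that $\E\Sigma_{jk}=0$. By concentration,
$\E|\Sigma_{jk}|^3\leq Cn^{-3/2}$, and thus $\E X(\lambda)\leq Cn^{1/6}$. Now take a grid of mesh
$1/n$ in the cube; it has at most $(2Kn)^n$ points. With probability at least $1-e^{-n}$,
we have $X\leq Cn^{1/6}+C\sqrt{\log n}$ at all of them. The Lipschitz property in
$\lambda$ extends the bound to the cube. \qed

\vskip3mm\noindent
{\bf Proof of Corollary \ref{univ}.}
Multiplying $\varrho$ by a constant multiplies $p(0)$, $\widehat p(0)$ and $e^{n\psi}$ by the
same factor, so we need not normalize densities. The expression maximized in $\psi$ tends
to $-\infty$ as $g\to0$ and as $g\to\infty$.

First let $\varrho=e^{-V}$ with $K^{-1}\leq V''\leq K$. At a maximizer $g$, the variance
$v=v(0,g)$ satisfies $gv=\alpha$, and so $\lambda:=\mu(0,g)=(1-\alpha)/v$. If all $\lambda_k$
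are equal to $\lambda$, then $\Sigma=(I-P)/\lambda$.

Suppose that $|a_k|^2=\alpha=d/n$. Then $\Sigma_{kk}=v$, and $m=0$, $F=0$ by symmetry. We have
found a matched family, with $r_{jk}=-P_{jk}/(1-\alpha)$ for $j\neq k$. Since
$s=\log\int\varrho\,e^{-gy^2/2}dy+\alpha/2$, formula \eqref{Psi} becomes $\Psi=n\psi(\alpha)$.
This proves \eqref{u2}.

Suppose next that $|a_k|^2=\alpha+o(1)$ uniformly in $k$, and keep the same $\lambda$. Choose
$g_k=g+o(1)$ so that $v(0,g_k)=(1-|a_k|^2)/\lambda$, and put $c_k=\lambda-\mu(0,g_k)=o(1)$.
For the potentials $V(y)+c_ky^2/2$, the family with $\lambda_k=\lambda$ and $z=0$ is matched.
It has $\Psi=n\psi(\alpha)+o(n)$ and $L_3\leq Cd\max_{j\neq k}|P_{jk}|=o(n)$. Removing the terms
$c_ky^2/2$ changes $\log p(0)$ by $o(n)$. Indeed, along the segment joining the two systems
of potentials, the measures on $E$ are even and have second moment at most $2Kn$. So
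\eqref{u1} holds for such $\varrho$.

Finally, let $\varrho=e^{-V}$ be any even log-concave probability density. For $0<\delta<1$,
let $\varphi_\delta$ be the density of $N(0,\delta)$, and put
$$
V_\delta(y)=\inf_z\Big[V(z)+\frac{(y-z)^2}{2\delta}\Big],\qquad
c_\delta=\int\varrho(y)\,e^{-\delta y^2/2}dy,
$$
$$
\varrho^-(y)=(\varrho*\varphi_\delta)(y)\,e^{-\delta y^2/2},\qquad
\varrho^+(y)=c_\delta^{-1}e^{-V_\delta(y)-\delta y^2/2}.
$$
Both $-\log\varrho^\pm$ have second derivatives between $\delta$ and $\delta+1/\delta$. So
\eqref{u1} applies to the corresponding $p^\pm(0)$ and $\psi^\pm$. We claim that
$$
p^-(0)\leq p(0)\leq p^+(0).
$$
The density $p$ is even and log-concave, hence maximal at the origin. Convolution with
a normal density can only decrease its value there, which gives the first inequality.
For the second, write $p(0)=\int\varrho(y)\,G(-ya_k)\,dy$, where $G$ is the density of the sum
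of the other terms. The function $G(-ya_k)$ is non-increasing in $|y|$. By Chebyshev's
association inequality, replacing the density of $\xi_k$ by
$c_\delta^{-1}\varrho\,e^{-\delta y^2/2}$ does not decrease $p(0)$. We do this for each $k$ in
turn and then use $V_\delta\leq V$.

As $\delta\to0$, the functions $\varrho^\pm$ converge to $\varrho$ in $L^1$ and stay uniformly
bounded. The maximizers in the definition of $\psi^\pm$ therefore remain in a compact subset
of $(0,\infty)$, and $\psi^\pm(\alpha)\to\psi(\alpha)$. This proves \eqref{u1}. \qed

\end{document}
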